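\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RG}{\RR_+[G]}
\newcommand{\fb}{\partial_F G}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Localization on the Furstenberg boundary]{Localization on the Furstenberg boundary \\ and reduced crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the position of the reduced C*-algebra of a discrete group inside its reduced crossed products. We prove that a compact space with an action of the group is a boundary if and only if each of its points can be approximately localized by a single element of the group ring with non-negative coefficients. We also prove that a group is C*-simple if and only if the average in Powers' property can be replaced by compression with one such element. For a C*-simple group, we deduce that the crossed product by a boundary is a regular extension of the reduced C*-algebra, that in the separable case a generic irreducible representation extends to it uniquely, and that pure infiniteness of crossed products passes to minimal extensions.
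\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group. Its reduced C*-algebra $C^*_r(G)$ is contained in the reduced crossed product of every unital C*-dynamical system over $G$, and $G$ is called \emph{C*-simple} when $C^*_r(G)$ is simple. This paper asks how much of a crossed product can be seen from inside $C^*_r(G)$.

Powers \cite{powers} proved that non-abelian free groups are C*-simple by a ping-pong argument. He found group elements that push vectors in $\ell^2(G)$ into prescribed regions, and from them he obtained an averaging property. The general theory recovers the average without the ping-pong. Kalantar and Kennedy \cite{KK} and Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} showed that C*-simplicity is equivalent to freeness of the action on the Furstenberg boundary $\fb$. Haagerup \cite{haagerup} and Kennedy \cite{kennedy} deduced that it is equivalent to Powers' averaging property. Bryder and Kennedy \cite{BK} established this property for all reduced twisted crossed products over C*-simple groups, and determined their maximal ideals and tracial states.

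Averages are well suited to questions about ideals and traces. Finer questions concern one hereditary subalgebra or one irreducible representation. Here an average of $n$ conjugates is less useful, since it is a compression by an $n\times 1$ matrix and so naturally yields statements about matrix algebras. Recent work on the finer structure of these algebras relies on further hypotheses, such as ping-pong conditions and extreme boundaries \cite{ozawa,arimoto}, linearity \cite{vigdorovich} or rapid decay \cite{ACW}.

We will show that a single operator always suffices. Write $\RG$ for the set of finite sums $\sum_g z(g)\lambda(g)\in C^*_r(G)$ with all $z(g)\geq 0$. Our first result holds for every discrete group.

\begin{theorem}\label{thmA}
Let $G$ be a discrete group and let $X$ be a compact $G$-space. Then $X$ is a $G$-boundary if and only if for every $f\in C(X)$, $x\in X$ and $\epsilon>0$ there is $z\in\RG$ with $\|z\|=1$ such that, in $C(X)\rtimes_r G$,
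\[
\|fz-f(x)z\|<\epsilon .
\]
\end{theorem}

The same construction gives a new characterization of C*-simplicity.

\begin{theorem}\label{thmB}
A discrete group $G$ is C*-simple if and only if for every finite set $F\subset G\setminus\{1\}$ and $\epsilon>0$ there is $z\in\RG$ with $\|z\|=1$ such that
\[
\|z^*\lambda(g)z\|<\epsilon,\qquad g\in F.
\]
In this case, if $b$ is an element of a reduced crossed product $A\rtimes_r G$ with zero conditional expectation, then $z$ can be chosen so that $\|z^*bz\|<\epsilon$.
\end{theorem}

This resembles Kishimoto's condition for outer actions \cite{kishimoto}, but the compression is by an element of the group algebra, and the action is arbitrary. The sign condition cannot be dropped (see Remark \ref{rem:signs}).

The crossed product by a boundary is known to lie in the injective envelope of $C^*_r(G)$ \cite{hamana85,KK}, which is a statement about all matrix levels at once. We prove the corresponding statement at the first level. Following Hamana \cite{hamana81}, a unital inclusion $B_0\subset B$ is \emph{regular} if every self-adjoint $b\in B$ is the least upper bound in $B$ of the self-adjoint elements of $B_0$ below $b$. We say that a representation of $B_0$ on $H$ \emph{extends uniquely} to $B$ if it has exactly one unital completely positive extension $B\to B(H)$, and this extension is a $^*$-homomorphism.

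\begin{theorem}\label{thmC}
Let $G$ be C*-simple and let $X$ be a minimal $G$-space. Then $X$ is a $G$-boundary if and only if the inclusion $C^*_r(G)\subset C(X)\rtimes_r G$ is regular. If $G$ is countable and $X$ is metrizable, then this holds if and only if there is a dense $G_\delta$ set of pure states on $C^*_r(G)$ whose GNS representations extend uniquely to $C(X)\rtimes_r G$.
\end{theorem}

In particular, these inclusions have the almost extension property of Nagy and Reznikoff \cite{NR} (see also \cite{KM}). For free groups, representations with a unique realization on the boundary were studied by Kuhn and Steger \cite{KS}, who call them monotonous. Theorem \ref{thmC} says that such behaviour is generic for every countable C*-simple group and every metrizable boundary.

Our last result applies to all minimal actions.

\begin{theorem}\label{thmD}
Let $G$ be C*-simple and let $X$ be a minimal $G$-space. Every non-zero positive element of $C(X)\rtimes_r G$ dominates, in the sense of Cuntz, a non-zero positive element of $C^*_r(G)$. Consequently, if $X$ has a factor whose reduced crossed product is purely infinite, then $C(X)\rtimes_r G$ is purely infinite.
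\end{theorem}

The proofs rest on one construction. Among the positive definite functions $g\mapsto\ip{\lambda(g)\xi}{\xi}$ with $\xi\geq0$, we take a limit point of maximal Euclidean norm on a suitable finite set. It is exposed by an element of $\RG$, so all vectors near the top of the spectrum of this element have nearly the same correlations. A strong proximality argument that would otherwise apply to one vector at a time, as in \cite{haagerup} and \cite[Lemma 2.2]{BK}, then applies to all of these vectors together. The elementary ingredients are classical: farthest points of a compact set are exposed \cite{straszewicz}, and the Hellinger affinity is concave.

Two limitations should be stated plainly. First, the main open problem in this area is whether the reduced C*-algebra of every non-trivial C*-simple group is selfless \cite[Problem XCI]{STW}, and we do not solve it. Our operators imitate ping-pong only on a hereditary subalgebra, and we have no useful lower bound for its size in trace. Second, unlike \cite{BK}, we treat only untwisted systems, since a cocycle can lower the norm of an element of $\RG$.

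The paper has five further sections. Section 2 collects facts about crossed products and boundaries. Section 3 contains the main construction and the proof of Theorem \ref{thmA}. Theorems \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections 4, 5 and 6 respectively.

The neutral element of $G$ is denoted by $1$. All C*-algebras, inclusions and representations are unital, and $G$-spaces are non-empty, compact and Hausdorff.

\section{Preliminaries}

\subsection{Reduced crossed products}

Let $\alpha$ be an action of $G$ on a C*-algebra $A\subset B(H)$. The reduced crossed product $A\rtimes_r G$ is generated by the operators on $\ell^2(G,H)$ given by
\[
(a\xi)(t)=\alpha_{t^{-1}}(a)\xi(t),\qquad (\lambda(g)\xi)(t)=\xi(g^{-1}t).
\]
The unitaries $\lambda(g)$ generate a copy of $C^*_r(G)$. We write $E\colon A\rtimes_r G\to A$ for the canonical faithful conditional expectation. Applying the triangle inequality at each $t\in G$ gives, for finite sums,
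\begin{equation}\label{eq:dom}
\Big\|\sum_g a_g\lambda(g)\Big\|\leq\Big\|\sum_g\|a_g\|\lambda(g)\Big\|.
\end{equation}

The set $\RG$ is closed under sums, products and adjoints. For $z\in\RG$ and $\xi\in\ell^2(G)$ we have
\begin{equation}\label{eq:abs}
|z\xi|\leq z|\xi|\ \text{ pointwise},\qquad |\ip{z\xi}{\xi}|\leq\ip{z|\xi|}{|\xi|}.
\end{equation}
Hence the norm and the numerical radius of $z$ can be computed using non-negative vectors.

If $X$ is a $G$-space, then $G$ acts on $C(X)$ by $(gf)(x)=f(g^{-1}x)$. Each $x\in X$ gives a representation $\pi_x$ of $C(X)\rtimes_r G$ on $\ell^2(G)$, with
\[
\pi_x(f)\delta_t=f(tx)\delta_t,\qquad \pi_x(\lambda(g))=\lambda(g),
\]
and $\|b\|=\sup_x\|\pi_x(b)\|$ for all $b\in C(X)\rtimes_r G$.

\subsection{Boundary actions}

Let $\mP(X)$ be the space of probability measures on $X$. A $G$-space $X$ is a \emph{$G$-boundary} if it is minimal and strongly proximal. Equivalently, for every $\nu\in\mP(X)$, the weak$^*$ closure of $G\nu$ contains every point mass. Every $G$-boundary is a factor of the Furstenberg boundary $\fb$. We will use the following results from \cite{KK,BKKO} (for the last, see also \cite[Corollary 1.2]{BK}).

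\begin{theorem}\label{known}
Let $G$ be a discrete group.
\begin{enumerate}
\item The stabilizer $G_x$ of every $x\in\fb$ is amenable.
\item The set of points in $\fb$ fixed by any $g\in G$ is open.
\item $G$ is C*-simple if and only if it acts freely on $\fb$.
\item If $G$ is C*-simple and $A$ has no non-trivial $G$-invariant closed ideals, then $A\rtimes_r G$ is simple.
\end{enumerate}
\end{theorem}

The next lemma is a standard reformulation of the definition of a boundary.

\begin{lemma}\label{average}
The following are equivalent for a $G$-space $X$.
\begin{enumerate}
\item $X$ is a $G$-boundary.
\item For every non-negative $f\in C(X)$ with a zero and every $\epsilon>0$, there is a finitely supported probability measure $\theta$ on $G$ such that $\sum_t\theta(t)f(tx)\leq\epsilon$ for all $x\in X$.
\item For every such $f$ and $\epsilon$, there is a unit vector $\xi\in\ell^2(G)$ such that $\ip{\pi_x(f)\xi}{\xi}\leq\epsilon$ for all $x\in X$.
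\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (2) fails for $f$ and $\epsilon$. Then the convex hull of $\{t^{-1}f\mid t\in G\}$ misses the open convex set of real functions that are everywhere less than $\epsilon$. The Hahn--Banach theorem gives $\nu\in\mP(X)$ with $(t\nu)(f)\geq\epsilon$ for all $t$. So the point mass at a zero of $f$ is not in the closure of $G\nu$, and (1) fails. To see that (2) implies (3), take $\xi=\sqrt\theta$.

Assume (3). Let $\nu\in\mP(X)$, let $O$ be an open neighborhood of $x_0\in X$, and choose $f\geq0$ with $f(x_0)=0$ and $f=1$ outside $O$. Integrating the inequality in (3) gives $\sum_t|\xi(t)|^2(t\nu)(f)\leq\epsilon$. Hence $(t\nu)(O)\geq1-\epsilon$ for some $t$. It follows that $\delta_{x_0}$ is in the closure of $G\nu$.
\end{proof}

\section{Localization on a boundary}

In this section $G$ is an arbitrary discrete group. For a non-negative vector $\xi\in\ell^2(G)$, put
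\[
c_\xi(g)=\ip{\lambda(g)\xi}{\xi}=\sum_u\xi(g^{-1}u)\xi(u).
\]
Then $0\leq c_\xi(g)=c_\xi(g^{-1})\leq\|\xi\|^2$. We first observe that these correlations can only increase when the probability measure $\xi^2$ is mixed with its right translates.

\begin{lemma}\label{mix}
Let $\xi,\eta\in\ell^2(G)$ be finitely supported non-negative unit vectors. Then $\zeta=(\xi^2*\eta^2)^{1/2}$ is a unit vector, and for every $g\in G$,
\[
c_\zeta(g)\geq c_\xi(g)\qquad\text{and}\qquad c_\zeta(g)\geq\sum_t\xi(t)^2c_\eta(t^{-1}gt).
\]
\end{lemma}

\begin{proof}
The function $\zeta^2$ is a probability measure, and
\[
\zeta(u)^2=\sum_k\eta(k)^2\xi(uk^{-1})^2=\sum_t\xi(t)^2\eta(t^{-1}u)^2.
\]
The Cauchy--Schwarz inequality, applied to each of these expressions, gives
\begin{align*}
\zeta(g^{-1}u)\zeta(u)&\geq\sum_k\eta(k)^2\,\xi(g^{-1}uk^{-1})\,\xi(uk^{-1}),\\
\zeta(g^{-1}u)\zeta(u)&\geq\sum_t\xi(t)^2\,\eta(t^{-1}g^{-1}u)\,\eta(t^{-1}u).
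\end{align*}
Now sum over $u$.
\end{proof}

Let $D\subset G$ be a finite symmetric set containing $1$. Let $K_D\subset[0,1]^D$ be the closure of the set of restrictions $c_\xi|_D$, where $\xi$ ranges over the non-negative unit vectors. The same set is obtained from the finitely supported ones. We call $c\in K_D$ \emph{extremal} if its Euclidean norm $\|c\|_2$ is maximal. Extremal points exist by compactness.

\begin{lemma}\label{expose}
Let $c\in K_D$ be extremal and let $\gamma>0$. There is $p\in\RG$ with $\|p\|=1$ such that, whenever $\xi$ is a non-negative unit vector and $\eta=p\xi$,
\[
\big|c_\eta(g)-c(g)\|\eta\|^2\big|\leq\gamma,\qquad g\in D.
\]
\end{lemma}

\begin{proof}
Put $r=\|c\|_2\geq1$ and $m=r^{-2}\sum_{g\in D}c(g)\lambda(g)$. This is a self-adjoint element of $\RG$. If $\eta$ is a non-negative unit vector, then $\|c_\eta|_D\|_2\leq r$, so
\[
\ip{m\eta}{\eta}=r^{-2}\sum_{g\in D}c(g)c_\eta(g)\leq1.
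\]
The supremum over $\eta$ equals $1$, since $c\in K_D$. By \eqref{eq:abs}, $\|m\|=1$ and $1$ belongs to the spectrum of $m$. Moreover,
\[
\|c_\eta|_D-c\|_2^2\leq2r^2-2\sum_{g\in D}c(g)c_\eta(g)=2r^2\ip{(1-m)\eta}{\eta}.
\]
By homogeneity, every non-negative $\eta$ with $\|\eta\|\leq1$ satisfies
\begin{equation}\label{eq:expose}
\big\|c_\eta|_D-\|\eta\|^2c\big\|_2^2\leq2r^2\ip{(1-m)\eta}{\eta}.
\end{equation}
Let $p=((1+m)/2)^n$. Then $p\in\RG$, $\|p\|=1$ and
\[
\|p(1-m)p\|\leq\max_{0\leq t\leq1}2(1-t)t^{2n}\leq\frac1n.
\]
For $\eta=p\xi$, the right side of \eqref{eq:expose} is therefore at most $2r^2/n$. Take $n\geq2r^2/\gamma^2$.
\end{proof}

Let $W\subset G$ be finite. We say that a non-empty open set $O\subset\fb$ is \emph{adapted} to $W$ if each $w\in W$ either fixes $O$ pointwise or satisfies $wO\cap O=\emptyset$. By Theorem \ref{known}(2), all sufficiently small open neighborhoods of a point are adapted to $W$. The next proposition is the key step.

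\begin{prop}\label{key}
Let $W\subset G$ be a finite symmetric set containing $1$, let $O\subset\fb$ be adapted to $W$ and let $\delta>0$. There is $p\in\RG$ with $\|p\|=1$ such that, whenever $\xi$ is a non-negative unit vector, $\eta=p\xi$ and $w\in W$,
\begin{enumerate}
\item $c_\eta(w)\leq\delta$ if $wO\cap O=\emptyset$,
\item $\|\lambda(w)\eta-\eta\|\leq\delta$ if $w$ fixes $O$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\gamma\in(0,1)$ with $3\sqrt\gamma\leq\delta$. The sets
\[
\{\nu\in\mP(\fb)\mid\nu(s^{-1}O)>1-\gamma\},\qquad s\in G,
\]
are open, and they cover $\mP(\fb)$ because $\fb$ is a boundary. By compactness, those with $s$ in some finite set $S$ already cover it. Put
\[
D=\bigcup_{s\in S}s^{-1}Ws,
\]
and let $c\in K_D$ be extremal. Choose finitely supported non-negative unit vectors $\xi_n$ with $c_{\xi_n}|_D\to c$.

Fix $x\in\fb$ and consider the measures $\nu_n=\sum_t\xi_n(t)^2\delta_{tx}$. After passing to a subsequence, there is one $s\in S$ such that $\nu_n(s^{-1}O)>1-\gamma$ for all $n$. In terms of the set $Z=\{t\in G\mid tx\in s^{-1}O\}$, this says that
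\begin{equation}\label{eq:Z}
\sum_{t\in Z}\xi_n(t)^2>1-\gamma .
\end{equation}
Let $w\in W$ and put $g=s^{-1}ws\in D$. We will estimate $c(g)$.

Suppose that $wO\cap O=\emptyset$. Then $gZ\cap Z=\emptyset$, so by \eqref{eq:Z},
\[
c_{\xi_n}(g)=\ip{\lambda(g)1_Z\xi_n}{1_{G\setminus Z}\xi_n}+\ip{\lambda(g)1_{G\setminus Z}\xi_n}{\xi_n}\leq2\sqrt\gamma.
\]
Hence $c(g)\leq2\sqrt\gamma$.

Suppose instead that $w$ fixes $O$ pointwise. Then $t^{-1}gt\in G_x$ for all $t\in Z$. Since $G_x$ is amenable, there is a finitely supported non-negative unit vector $\eta_n\in\ell^2(G_x)$ with $c_{\eta_n}(t^{-1}gt)\geq1-\gamma$ for the finitely many $t\in Z$ in the support of $\xi_n$. Put $\zeta_n=(\xi_n^2*\eta_n^2)^{1/2}$, and let $c'\in K_D$ be a limit point of the sequence $c_{\zeta_n}|_D$. The first inequality in Lemma \ref{mix} gives $c'\geq c\geq0$ on $D$. As $c$ is extremal, $c'=c$. The second inequality, together with \eqref{eq:Z}, now gives
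\[
c(g)=c'(g)\geq(1-\gamma)^2\geq1-2\gamma.
\]

Let $p_0$ be the element that Lemma \ref{expose} provides for $c$ and $\gamma$, and put $p=\lambda(s)p_0$. If $\eta=p\xi$, then $c_\eta(w)=c_{p_0\xi}(g)$, so $|c_\eta(w)-c(g)\|\eta\|^2|\leq\gamma$. In the first case we obtain $c_\eta(w)\leq2\sqrt\gamma+\gamma\leq\delta$. In the second case,
\[
\|\lambda(w)\eta-\eta\|^2=2\big(\|\eta\|^2-c_\eta(w)\big)\leq6\gamma\leq\delta^2.\qedhere
\]
\end{proof}

The following result contains Theorem \ref{thmA}.

\begin{theorem}\label{localize}
The following are equivalent for a $G$-space $X$.
\begin{enumerate}
\item $X$ is a $G$-boundary.
\item For all $f_1,\ldots,f_n\in C(X)$, $x_0\in X$ and $\epsilon>0$, there is $z\in\RG$ with $\|z\|=1$ and $\|f_jz-f_j(x_0)z\|<\epsilon$ for all $j$.
\item For all $f\in C(X)$, $x_0\in X$ and $\epsilon>0$, there is $z\in C^*_r(G)$ with $\|z\|=1$ and $\|fz-f(x_0)z\|<\epsilon$.
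\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By considering a multiple of $\sum_j|f_j-f_j(x_0)|^2$, it is enough to show the following: if $0\leq f\leq1$ has a zero and $\epsilon>0$, then $\|z^*fz\|\leq2\epsilon$ for some $z\in\RG$ of norm one. Composing $f$ with a factor map $\fb\to X$ does not change the set of operators $\pi_x(f)$, so we may assume that $X=\fb$.

Choose $\theta$ as in Lemma \ref{average}(2), and let $T$ be its support. Let $O$ be adapted to $W=T^{-1}T$. Call two elements of $T$ equivalent if they agree on $O$. Let $t_1,\ldots,t_k$ represent the equivalence classes, and let $\theta_i$ be the $\theta$-measure of the class of $t_i$. Then $t_j^{-1}t_iO\cap O=\emptyset$ for $i\neq j$, while $t^{-1}t_i$ fixes $O$ pointwise if $t$ is equivalent to $t_i$. Apply Proposition \ref{key} with $\delta=\epsilon/(k+2)$ to obtain $p$, and put
\[
y=\sum_{i=1}^k\sqrt{\theta_i}\,\lambda(t_i)p\in\RG.
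\]

Let $\xi$ be a non-negative unit vector and put $\eta=p\xi$. The vectors $\lambda(t_i)\eta$ are non-negative, so $\|y\xi\|^2\geq\sum_i\theta_i\|\eta\|^2=\|p\xi\|^2$. Hence $\|y\|\geq\|p\|=1$.

For $x\in X$, the operator $M=\pi_x(f)$ is multiplication by a function with values in $[0,1]$. Therefore, for $i\neq j$,
\[
0\leq\ip{M\lambda(t_i)\eta}{\lambda(t_j)\eta}\leq c_\eta(t_j^{-1}t_i)\leq\delta.
\]
Also $\|\lambda(t_i)\eta-\lambda(t)\eta\|\leq\delta$ whenever $t$ is equivalent to $t_i$. Since $\sum_{i,j}\sqrt{\theta_i\theta_j}\leq k$, it follows that
\begin{align*}
\ip{My\xi}{y\xi}&\leq\sum_i\theta_i\ip{M\lambda(t_i)\eta}{\lambda(t_i)\eta}+k\delta\\
&\leq\sum_{t\in T}\theta(t)\ip{M\lambda(t)\eta}{\lambda(t)\eta}+(k+2)\delta\\
&=\sum_{u\in G}\eta(u)^2\sum_{t\in T}\theta(t)f(tux)+\epsilon\\
&\leq2\epsilon.
\end{align*}
By \eqref{eq:abs}, the same bound holds for every unit vector $\xi$. Thus $\|y^*fy\|\leq2\epsilon$, and $z=y/\|y\|$ is as required. This proves (2).

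Clearly (2) implies (3). Assume (3), and let $f\geq0$ vanish at $x_0$. Choose $z\in C^*_r(G)$ of norm one with $\|f^{1/2}z\|<\epsilon$, and a unit vector $\xi$ with $\|z\xi\|\geq1/2$. The unit vector $\eta=z\xi/\|z\xi\|$ satisfies $\ip{\pi_x(f)\eta}{\eta}\leq4\epsilon^2$ for all $x$. So $X$ is a boundary by Lemma \ref{average}.
\end{proof}

\section{Powers' property for a single operator}

We now specialize Proposition \ref{key} to free boundary actions. The following result contains Theorem \ref{thmB}.

\begin{theorem}\label{excise}
The following are equivalent for a discrete group $G$.
\begin{enumerate}
\item $G$ is C*-simple.
\item For every finite $F\subset G\setminus\{1\}$ and $\epsilon>0$, there is $z\in\RG$ with $\|z\|=1$ and $\|z^*\lambda(g)z\|<\epsilon$ for all $g\in F$.
\item For every action of $G$ on a C*-algebra $A$, all $b_1,\ldots,b_n\in A\rtimes_r G$ and $\epsilon>0$, there is $z\in\RG$ with $\|z\|=1$ and
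\[
\|z^*b_jz-z^*E(b_j)z\|<\epsilon,\qquad 1\leq j\leq n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $O$ be adapted to $W=F\cup F^{-1}\cup\{1\}$. The action on $\fb$ is free, so $gO\cap O=\emptyset$ for $g\in F$. Let $z$ be the element given by Proposition \ref{key} with $\delta=\epsilon/3$. By \eqref{eq:abs}, the numerical radius of $z^*\lambda(g)z\in\RG$ is at most $\delta$ for $g\in F$. Its norm is therefore at most $2\delta$, which gives (2).

For $z\in\RG$, $a\in A$ and $g\in G$ we have
\[
z^*a\lambda(g)z=\sum_{s,t}z(s)z(t)\alpha_{s^{-1}}(a)\lambda(s^{-1}gt).
\]
Hence $\|z^*a\lambda(g)z\|\leq\|a\|\,\|z^*\lambda(g)z\|$ by \eqref{eq:dom}. Each $b_j-E(b_j)$ is a limit of finite sums $\sum_{g\neq1}a_g\lambda(g)$, so (2) implies (3). Taking $A=\mathbb{C}$ shows that (3) implies (2).

Finally, suppose that $G$ is not C*-simple. By Theorem \ref{known}, some $w\neq1$ fixes a non-empty open subset of $\fb$. By minimality and compactness, there is a finite set $F$ of conjugates of $w$ such that every point of $\fb$ is fixed by an element of $F$. Fix $x\in\fb$, and let $\rho$ be the permutation representation on $\ell^2(Gx)$. It is weakly contained in $\lambda$, since $G_x$ is amenable.

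For $\xi\in\ell^2(G)$, define $\bar\xi\in\ell^2(Gx)$ by $\bar\xi(y)^2=\sum_{tx=y}|\xi(t)|^2$. Then $\|\bar\xi\|=\|\xi\|$, and $|\ip{\lambda(g)\xi}{\eta}|\leq\ip{\rho(g)\bar\xi}{\bar\eta}$ by the Cauchy--Schwarz inequality. Consequently $\|\rho(z)\|\geq\|z\|$ for $z\in\RG$, which is Herz's majorization principle. By the choice of $F$, every non-negative $\eta\in\ell^2(Gx)$ satisfies $\sum_{g\in F}\ip{\rho(g)\eta}{\eta}\geq\|\eta\|^2$. Taking $\eta=\rho(z)\xi$ for non-negative unit vectors $\xi$, we obtain
\[
\sum_{g\in F}\|z^*\lambda(g)z\|\geq\|\rho(z)\|^2\geq\|z\|^2,\qquad z\in\RG.
\]
So (2) fails.
\end{proof}

\begin{rem}\label{rem:signs}
If complex coefficients are allowed, then condition (2) holds for every non-trivial ICC group, including amenable ones. Indeed, $C^*_r(G)$ is then prime and antiliminal, so by Glimm's theorem the canonical trace is a limit of pure states, and such states can be excised \cite{AAP}. Non-negativity is also what allows us to insert coefficients from $A$ in (3).
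\end{rem}

\section{Extension of representations}

In this section we pass from the approximate statement in Theorem \ref{localize} to exact statements about irreducible representations. The argument uses only the following property of an inclusion.

\begin{defi}
An inclusion of C*-algebras $B_0\subset B$ is \emph{localizable} if for all $b_1,\ldots,b_n\in B$ and $\epsilon>0$ there are $a_1,\ldots,a_n,z\in B_0$ with $\|z\|=1$ and $\|(b_j-a_j)z\|<\epsilon$ for all $j$.
\end{defi}

\begin{lemma}\label{natural}
For every action of $G$ on a C*-algebra $A$ and every $G$-boundary $X$, the inclusion $A\rtimes_r G\subset(A\otimes C(X))\rtimes_r G$ is localizable.
\end{lemma}

\begin{proof}
The finite sums $b=\sum_i d_if_i$ with $d_i\in A\rtimes_r G$ and $f_i\in C(X)$ are dense in the larger algebra. Fix $x_0\in X$ and put $a=\sum_if_i(x_0)d_i$. Then
\[
\|(b-a)z\|\leq\sum_i\|d_i\|\,\|f_iz-f_i(x_0)z\|,
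\]
so the result follows from Theorem \ref{localize}(2).
\end{proof}

Let $\phi$ be a pure state on $B_0$ with GNS triple $(\pi,H,\xi)$. A \emph{dilation} of $\pi$ is a representation $\rho$ of $B$ on a Hilbert space containing $H$ such that $\rho(a)v=\pi(a)v$ for all $a\in B_0$ and $v\in H$. Every non-zero vector in $H$ is cyclic for $\pi$. So if a state on $B$ extends any vector state of $\pi$, then its GNS representation can be regarded as a dilation of $\pi$. We say that $\phi$ \emph{determines} $b\in B$ if the vector $\rho(b)\xi$ lies in $H$ and is the same for all dilations $\rho$. The elements determined by $\phi$ form a closed subspace of $B$.

Recall that the pure state space of a C*-algebra is a Baire space \cite[Appendix B]{dixmier}.

\begin{prop}\label{generic}
Let $B_0\subset B$ be localizable, with $B_0$ simple. For each $b\in B$, there is a dense $G_\delta$ set of pure states on $B_0$ that determine $b$.
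\end{prop}

\begin{proof}
For $\epsilon>0$, let $\mU_\epsilon$ be the set of pure states $\phi$ on $B_0$ for which there is $a\in B_0$ such that
\[
\psi\big((b-a)^*(b-a)\big)<\epsilon
\]
for every state $\psi$ on $B$ extending $\phi$. This set is open, by compactness of the state space of $B$. If $\phi\in\bigcap_n\mU_{1/n}$, then there are $a_n\in B_0$ with $\|\rho(b)\xi-\pi(a_n)\xi\|^2<1/n$ for all dilations $\rho$, so $\phi$ determines $b$. It remains to show that $\mU_\epsilon$ is dense.

Let $\mathcal{O}$ be a non-empty open set of pure states, and let $\phi_0\in\mathcal{O}$. By the excision theorem \cite[Proposition 2.2]{AAP}, there is a net of positive contractions $e\in B_0$ with $\phi_0(e)=1$ and $\|eae-\phi_0(a)e^2\|\to0$ for all $a\in B_0$. So there are a positive $e\in B_0$ of norm one and $\beta\in(0,1)$ such that every pure state $\phi$ with $\phi(e)\geq1-\beta$ belongs to $\mathcal{O}$. Since $B_0$ is simple, there are elements $u_1,\ldots,u_m\in(e-1+\beta)_+B_0$ with $\sum_iu_i^*u_i=1$.

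Choose $a_i,z\in B_0$ with $\|z\|=1$ and $\|(bu_i-a_i)z\|^2<\epsilon/m$ for all $i$. There are an irreducible representation $\pi$ of $B_0$ and a unit vector $\zeta$ with $\|\pi(z)\zeta\|=1$. For some $i$, the vector $v=\pi(u_iz)\zeta$ satisfies $\|v\|^2\geq1/m$. Let $\phi$ be the pure state given by $v/\|v\|$. As $v$ lies in the range of $\pi((e-1+\beta)_+)$, we have $\phi\in\mathcal{O}$.

By Kadison's transitivity theorem, there is $a\in B_0$ with $\pi(a)v=\pi(a_iz)\zeta$. Let $\psi$ extend $\phi$, and regard its GNS representation $\rho$ as a dilation of $\pi$. Then $\rho(b-a)v=\rho((bu_i-a_i)z)\zeta$, so
\[
\psi\big((b-a)^*(b-a)\big)=\frac{\|\rho(b-a)v\|^2}{\|v\|^2}<\epsilon.
\]
Hence $\phi\in\mathcal{O}\cap\mU_\epsilon$.
\end{proof}

We will also use the following consequence of the Hahn--Banach theorem. If $\phi$ is a state on $B_0$ and $b\in B$ is self-adjoint, then
\begin{equation}\label{eq:krein}
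\min\psi(b)=\sup\{\phi(a)\mid a=a^*\in B_0,\ a\leq b\},
\end{equation}
where the minimum is over the states $\psi$ on $B$ extending $\phi$.

\begin{theorem}\label{extension}
Let $B_0\subset B$ be localizable, with $B_0$ simple.
\begin{enumerate}
\item If $B$ is separable, then there is a dense $G_\delta$ set of pure states on $B_0$ whose GNS representations extend uniquely to $B$.
\item If $B$ is simple, then the inclusion is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{generic} to a countable dense subset of $B$. We obtain a dense $G_\delta$ set of pure states that determine every element of $B$. Let $(\pi,H,\xi)$ be the GNS triple of such a state. For any dilation $\rho$, the space $H$ is the closure of $\rho(B)\xi$, so it is invariant. The restriction of $\rho$ to $H$ does not depend on $\rho$, because $\rho(b)\pi(a)\xi=\rho(ba)\xi$. By Stinespring's theorem, every unital completely positive extension of $\pi$ is the compression of a dilation to $H$. So this restriction is the only such extension.

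(2) Let $b,y\in B$ be self-adjoint, and suppose that $a\leq y$ for every self-adjoint $a\in B_0$ with $a\leq b$. We must show that $d=b-y\leq0$. If not, then $(d-\kappa)_+\neq0$ for some $\kappa>0$. Since $B$ is simple, there are $s_1,\ldots,s_m\in(d-\kappa)_+B$ with $\sum_js_j^*s_j=1$. They satisfy $s_j^*ds_j\geq\kappa s_j^*s_j$.

By Proposition \ref{generic}, some pure state on $B_0$ determines all of the elements $s_j$ and $bs_j$. Let $(\pi,H,\xi)$ be its GNS triple. For some $j$, the vector $v=\rho(s_j)\xi\in H$, which is independent of the dilation $\rho$, is non-zero. Let $\phi$ be the state on $B_0$ given by $v/\|v\|$. Let $\psi$ be any extension of $\phi$, and regard its GNS representation $\rho$ as a dilation of $\pi$. Then
\[
\psi(b)=\frac{\ip{\rho(bs_j)\xi}{v}}{\|v\|^2},\qquad \psi(d)=\frac{\ip{\rho(s_j^*ds_j)\xi}{\xi}}{\|v\|^2}\geq\kappa.
\]
In particular, $\psi(b)$ does not depend on $\psi$. By \eqref{eq:krein} and the assumption on $y$, we get $\psi(b)\leq\psi(y)$. This contradicts $\psi(d)\geq\kappa$.
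\end{proof}

The first consequence concerns the natural extensions used in \cite{BK}.

\begin{cor}
Let a countable group $G$ act on a separable C*-algebra $A$, and let $X$ be a metrizable $G$-boundary. Suppose that $A\rtimes_r G$ is simple, for instance that $G$ is C*-simple and $A$ has no non-trivial $G$-invariant closed ideals. Then there is a dense $G_\delta$ set of pure states on $A\rtimes_r G$ whose GNS representations extend uniquely to $(A\otimes C(X))\rtimes_r G$.
\end{cor}

\begin{proof}
Combine Lemma \ref{natural} with Theorem \ref{extension}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $B_0=C^*_r(G)$ and $B=C(X)\rtimes_r G$. Both algebras are simple, by Theorem \ref{known}(4). If $X$ is a boundary, then Lemma \ref{natural} and Theorem \ref{extension} give both conclusions.

For the converses, let $f\in C(X)$ be non-negative with a zero, and let $\epsilon>0$. It suffices to find a self-adjoint $a\in B_0$ such that $a\leq-f$ but $a\not\leq-\epsilon$. Indeed, there is then a unit vector $\xi\in\ell^2(G)$ with $\ip{a\xi}{\xi}>-\epsilon$. Hence $\ip{\pi_x(f)\xi}{\xi}<\epsilon$ for all $x$, and Lemma \ref{average} applies.

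If the inclusion is regular, then such an $a$ exists because $-f\not\leq-\epsilon$.

Now suppose that some irreducible representation $\pi$ of $B_0$ on $H$ extends uniquely to a representation $\tilde\pi$ of $B$. As $\tilde\pi$ is faithful, there is a unit vector $v\in H$ with $\ip{\tilde\pi(f)v}{v}<\epsilon$. Let $\phi$ be the corresponding state on $B_0$. The GNS representation of any extension $\psi$ of $\phi$ is a dilation of $\pi$, and its compression to $H$ must be $\tilde\pi$. Hence $\psi(f)<\epsilon$. Applying \eqref{eq:krein} to $-f$ gives $a\leq-f$ with $\phi(a)>-\epsilon$.
\end{proof}

Kalantar and Kennedy \cite{KK} proved that $C(\fb)\rtimes_r G$ is nuclear when $G$ is exact, and used it to verify Ozawa's conjecture on tight nuclear embeddings for $C^*_r(G)$. For C*-simple groups we obtain the following refinement.

\begin{cor}
If $G$ is exact and C*-simple, then $C^*_r(G)$ has a regular inclusion into a simple nuclear C*-algebra.
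\end{cor}

\section{Hereditary subalgebras of reduced crossed products}

We finally consider minimal actions that need not be boundaries. For positive elements $a$ and $b$, we write $a\precsim b$ if $a$ is a limit of elements of the form $r^*br$. In place of strong proximality we will use the separated covering property, which was established by Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}.

\begin{theorem}\label{scp}
Let $G$ be an infinite discrete group, $X$ a minimal $G$-space, $F\subset G$ a finite set and $V\subset X$ a non-empty open set. There is a finite set $T\subset G$ such that $\bigcup_{t\in T}t^{-1}V=X$ and $Fs\cap Ft=\emptyset$ for distinct $s,t\in T$.
\end{theorem}

The next two results together give Theorem \ref{thmD}.

\begin{theorem}\label{hereditary}
Let $G$ be C*-simple and let $X$ be a minimal $G$-space. For every non-zero positive $b\in C(X)\rtimes_r G$, there is a non-zero positive $h\in C^*_r(G)$ with $h\precsim b$.
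\end{theorem}

\begin{proof}
We may assume that $G$ is non-trivial, and hence infinite, and that $\|E(b)\|=1$. Choose a self-adjoint finite sum $b_0=\sum_{g\in F}f_g\lambda(g)$ with $1\in F$ and $\|b-b_0\|<1/4$. The open set $\{f_1>1/2\}$ is non-empty. Let $u\in C(X)$ be a non-negative function that vanishes outside this set and equals $1$ on a non-empty open set $V$. Put
\[
d=u(b_0-1/4)u.
\]
Then $d\leq ubu$, the Fourier coefficients of $d$ are supported in $F$, and $E(d)\geq u^2/4$.

Take $T$ as in Theorem \ref{scp} and put $y=\sum_{t\in T}\lambda(t)$. If $s,t\in T$ are distinct, then $st^{-1}\notin F$, so $E(\lambda(s)^*d\lambda(t))=0$. Therefore
\[
E(y^*dy)=\sum_{t\in T}t^{-1}E(d)\geq\frac14.
\]
By Theorem \ref{excise}, there is $z\in\RG$ with $\|z\|=1$ and
\[
\|z^*y^*dyz-z^*E(y^*dy)z\|<\frac1{16}.
\]
It follows that $z^*y^*ubuyz\geq z^*z/4-1/16$. Let $h=(z^*z-1/2)_+$, a non-zero element of $C^*_r(G)$, and let $r=uyzh$. Then
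\[
r^*br\geq h\Big(\frac{z^*z}{4}-\frac1{16}\Big)h\geq\frac{h^2}{16}.
\]
Hence $h\precsim b$.
\end{proof}

Recall that a C*-algebra has property (SP) if each of its non-zero hereditary subalgebras contains a non-zero projection. A simple C*-algebra is purely infinite if these projections can be chosen infinite.

\begin{cor}\label{factor}
Let $G$ be C*-simple and let $X\to Y$ be a factor map of minimal $G$-spaces. If $C(Y)\rtimes_r G$ is purely infinite, or has property \textup{(SP)}, then the same is true of $C(X)\rtimes_r G$.
\end{cor}

\begin{proof}
We have $C^*_r(G)\subset C(Y)\rtimes_r G\subset C(X)\rtimes_r G$, and all three algebras are simple. Let $b$ be a non-zero positive element of the largest one, and take $h$ as in Theorem \ref{hereditary}. The hereditary subalgebra of $C(Y)\rtimes_r G$ generated by $h$ contains a non-zero projection $q$, which can be chosen infinite in the purely infinite case. Since $q\precsim h\precsim b$, the projection $q$ is equivalent to a projection in the hereditary subalgebra generated by $b$.
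\end{proof}

The corollary requires no exactness of $G$, no freeness of either action and no restriction on the dimension of $X$. Taking $Y$ to be a point shows that if $C^*_r(G)$ is simple with property (SP), then so is the crossed product of every minimal $G$-space.

\begin{exam}
Thompson's group $V$ is C*-simple, and its standard action on the Cantor set $Y$ is minimal but not topologically free. Arimoto \cite{arimoto} showed that $C(Y)\rtimes_r V$ is purely infinite. By Corollary \ref{factor}, $C(X)\rtimes_r V$ is purely infinite for every minimal $V$-space $X$ that factors onto $Y$.
\end{exam}

\end{document}
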